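# Functorial primary decomposition, optimal exponents, and descent to good quotients

Claude

*Autonomous unpublished manuscript*

**Abstract.** Perling and Trautmann proved that equivariant primary decompositions exist for linear algebraic groups in characteristic zero, and that they descend along free quotients by diagonalizable groups. We strengthen both theorems. We construct a primary decomposition of every coherent sheaf on a locally noetherian scheme that commutes with all flat pullbacks whose fibres have no embedded points. This one decomposition is equivariant for all flat group schemes at once. If $e$ is the least possible exponent of a component, ours has exponent at most $\lfloor (e+1)^2/4\rfloor$, and this bound is optimal among functorial decompositions for every $e$. For a fixed connected group scheme over a perfect field, the exponent $e$ itself can be attained equivariantly. Finally, we prove descent and lifting theorems for arbitrary good quotients by linearly reductive groups.

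## 1. Introduction

Let $M$ be a coherent sheaf on a locally noetherian scheme $X$. A coherent subsheaf $Q\subset M$ is *$x$-primary* if $\operatorname{Ass}(M/Q)=\{x\}$. Its *exponent* is the least $m$ with $\mathfrak m_x^mM_x\subset Q_x$. A *primary decomposition* of $N\subset M$ always means a minimal one,
$$N=\bigcap_{x\in \operatorname{Ass}(M/N)}Q[x],\qquad Q[x]\text{ being $x$-primary}.$$
Such an intersection is locally finite. Replacing $M$ by $M/N$, we usually take $N=0$ and speak of a primary decomposition of $M$. Let $e_x(M)$ be the least exponent of $Q[x]$ over all primary decompositions of $M$.

### Previous results

**Existence.** Perling and Trautmann [PT, Theorems 3.11 and 3.18] proved that equivariant primary decompositions exist for linear algebraic groups. Their schemes are locally of finite type over an algebraically closed field of characteristic $0$.

The most general result I know is due to Hashimoto and Miyazaki [HM]. For a flat group scheme $G$ acting on a noetherian scheme, they obtain decompositions whose components are primary relative to $G$-stable ideals and subsheaves. When $G$ is of finite type, they show that these components have no embedded points and compare them with ordinary primary decompositions. In both papers the decomposition depends on $G$ and on choices. Earlier results on stability under derivations are in [Se] and [BK].

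**Canonical choices.** Ortiz [Or] (see also [Oj]) singled out the decomposition with $Q[x]_x=\mathfrak m_x^{e_x(M)}M_x$. It is easily seen to commute with smooth pullback. However, it is neither compatible with finite flat pullback nor equivariant in general. For the ideals $(u^2,uv)$ and $(u^2,uv^2)$ of $k[u,v]$, its embedded components are $(u,v)^2$ and $(u^2,uv^2,v^3)$. The second is not the pullback of the first under $v\mapsto v^2$. In characteristic $2$ it is also not stable under translation of $v$ by $\alpha_2$, although $(u^2,uv^2)$ is.

**Descent.** Theorem 6.9 of [PT] says that $G$-equivariant primary decompositions descend along a good quotient $W\to W/\!/H$. Its hypotheses are that the characteristic is $0$, that $W$ is a quasi-affine variety, that $H$ is a diagonalizable normal subgroup of $G$ acting freely, and that the quotient has a $G$-stable affine cover. For non-free toric quotients, Cox [Co], Posur [Po] and Berkesch–Erman–Favero [BEF] describe closed subschemes and the modules that sheafify to zero.

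### New results

Call a morphism *admissible* if it is flat and its fibres have no embedded points. Examples are smooth morphisms, quasi-finite flat morphisms, ground field extensions, and all flat morphisms between Cohen–Macaulay schemes.

**Theorem A (functoriality).** *There is a rule, compatible with isomorphisms, that assigns a primary decomposition $(Q_M[x])$ to every coherent sheaf $M$ on every locally noetherian scheme, with the following properties.*

1. *For every admissible morphism $f:Y\to X$ of locally noetherian schemes and every $x\in\operatorname{Ass}M$,*
$$f^*Q_M[x]=\bigcap_{y\in\operatorname{Ass}(f^*M),\ f(y)=x}Q_{f^*M}[y].$$
2. *The exponent of $Q_M[x]$ is at most $\lfloor (e+1)^2/4\rfloor$, where $e=e_x(M)$.*

*The bound is optimal for every $e\ge1$. Over any infinite field $k$ there is a quotient $M$ of $\mathcal O_{\mathbb A^2_k}$ with $e_0(M)=e$ for which every rule satisfying (1) gives exponent at least $\lfloor (e+1)^2/4\rfloor$ at the origin. This holds even if (1) is required only for finite flat self-maps of $\mathbb A^2_k$.*

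Let a flat group scheme $G\to S$ act on $X$, with action and projection $a,p:G\times_SX\to X$. The *$G$-classes* of $X$ are the classes of the equivalence relation generated by $p(r)\sim a(r)$, where $r$ runs over the points that are generic in both their $p$-fibre and their $a$-fibre. A *$G$-primary decomposition* of a $G$-stable $N\subset M$ is an expression $N=\bigcap_CQ[C]$. Here $C$ runs over the $G$-classes in $\operatorname{Ass}(M/N)$, each $Q[C]$ is $G$-stable, and $\operatorname{Ass}(M/Q[C])=C$.

**Theorem B (one decomposition for all groups).** *Let $G\to S$ be any flat group scheme acting on a locally noetherian $S$-scheme $X$, and let $M$ be a $G$-equivariant coherent sheaf. Then $\operatorname{Ass}M$ is a union of $G$-classes, and $\dim\mathcal O_{X,x}$ is constant on each class. The subsheaves*
$$Q_M[C]=\bigcap_{x\in C}Q_M[x]$$
*form a $G$-primary decomposition of $M$.*

*If $G$ has connected fibres, the classes are single points, so every $Q_M[x]$ is $G$-stable. If $G$ is of finite type over an algebraically closed field $k$, the classes in $\operatorname{Ass}M$ are the $G(k)$-orbits.*

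Neither $G$ nor $S$ is subject to any finiteness hypothesis. The last sentence shows that Theorem B contains both existence theorems of [PT].

The quadratic loss in Theorem A disappears for a fixed group over a perfect field, even when Ortiz's decomposition is not equivariant.

**Theorem C (no loss of exponent).** *Let $G$ be a connected group scheme over a perfect field $k$, not necessarily reduced or of finite type, acting on a locally noetherian $k$-scheme. Every $G$-equivariant coherent sheaf $M$ has a primary decomposition in which each $Q[x]$ is $G$-stable and has exponent exactly $e_x(M)$.*

This fails for finite flat group schemes over $k[u]$ (Example 5.1).

For descent, let $k$ be algebraically closed of any characteristic. Let $G$ be an affine group scheme of finite type acting on a $k$-scheme $W$ of finite type. Let $H\subset G$ be a closed normal linearly reductive subgroup scheme, and let $\pi:W\to X$ be a good quotient by $H$. Write $M^H=(\pi_*M)^H$. Call an $H$-stable coherent subsheaf $N\subset M$ *saturated* if no larger $H$-stable coherent subsheaf has the same invariants. By Lemma 6.1, every coherent $P\subset M^H$ is the sheaf of invariants of a unique saturated subsheaf $P^\sharp\subset M$.

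**Theorem D (descent and lifting).** *Let $N\subset M$ be $G$-equivariant coherent sheaves on $W$.*

1. *Let $N=\bigcap Q[C]$ be a $G$-primary decomposition. For each $G/H$-class $D\subset\operatorname{Ass}(M^H/N^H)$ put $P[D]=\bigcap_{\pi(C)=D}Q[C]^H$. Then $N^H=\bigcap P[D]$ is a $G/H$-primary decomposition.*
2. *Suppose $N$ is saturated. Then $C\mapsto\pi(C)$ is a bijection from the classes in $\operatorname{Ass}(M/N)$ to those in $\operatorname{Ass}(M^H/N^H)$, so every $G$-primary decomposition descends term by term. Moreover, $Q\mapsto Q^H$ and $P\mapsto P^\sharp$ give inverse bijections between the $G$-primary decompositions of $N$ with saturated components and all $G/H$-primary decompositions of $N^H$.*
3. *Suppose $H$ is smooth. For an $H$-class $C\subset\operatorname{Ass}(M/N)$, let $Z_C$ be its reduced closure, and let $F_C\subset M/N$ be the subsheaf killed by the ideal of $Z_C$. Then $N$ is saturated if and only if, for every $C$ and general closed $z\in Z_C$, the orbit $Hz$ is closed and the stabilizer $H_z$ acts trivially on the fibre $F_C(z)$.*

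*Finally, the following are equivalent:*

- *(i) $H$ acts freely, that is, all stabilizer schemes are trivial.*
- *(ii) Every $H$-stable coherent subsheaf of an $H$-equivariant coherent sheaf is saturated.*
- *(iii) Every $H$-primary decomposition descends term by term to a primary decomposition.*

Theorem 6.9 of [PT] follows from (2) and (i)⇒(ii), since restricting a module to $W$ deletes its irrelevant components. All the hypotheses of that theorem listed above are removed, except that $H$ must be normal and linearly reductive. Freeness is replaced by a condition at the associated points alone.

The formal parts of Theorem D have precedents. Part (1) rests on the behaviour of primary sheaves under direct image, as in [HM, §3]. The operation $\sharp$ is closure for a Gabriel localization [Ga], and (3) is in the spirit of Kempf's descent criterion (see [Ne]).

I do not know whether some rule satisfies Theorem A(1) for all flat morphisms, including those whose fibres have embedded points.

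## 2. Preliminaries

Since $G\times_SX$ need not be locally noetherian, we use weakly associated points. For a module $F$ over any local ring $(B,\mathfrak n)$, put
$$\Gamma(F)=\{v\in F:\ \mathfrak n\subset\sqrt{\operatorname{Ann}v}\,\}.$$
This functor is left exact, and it equals $H^0_{\mathfrak n}$ if $B$ is noetherian. For a quasi-coherent sheaf $F$ on any scheme $Y$, put $\operatorname{Ass}F=\{y:\Gamma(F_y)\neq0\}$. This is the usual set when $Y$ is locally noetherian. A point is *generic* if its local ring has dimension $0$. We say that $Y$ *has no embedded points* if all points of $\operatorname{Ass}\mathcal O_Y$ are generic.

A nonzero section of $F$ over an affine open has nonzero germ at each prime minimal over its annihilator, and such a prime lies in $\operatorname{Ass}F$. Applying this to quotients gives the following.

**(2.1)** *A quasi-coherent subsheaf $N\subset F$ consists of the local sections whose germs lie in $N_y$ at all points $y\in\operatorname{Ass}(F/N)$ of their domain.*

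**Lemma 2.2.** *Let $f:Y\to X$ be flat, with $X$ locally noetherian and $Y$ arbitrary. Let $M$ be coherent on $X$.*

*(a) If $y$ is generic in the fibre over $x$, then $\Gamma((f^*M)_y)=\Gamma(M_x)\otimes\mathcal O_{Y,y}$.*

*(b) If $f$ is admissible, then $\operatorname{Ass}(f^*M)$ is the set of generic points of the fibres over $\operatorname{Ass}M$.*

*Proof.* Let $y\in Y$, $x=f(y)$ and $B=\mathcal O_{Y,y}$. The ideal $\mathfrak m_x$ is finitely generated. So by flatness, $\Gamma(M_x)\otimes B$ is the set of elements of $M_x\otimes B$ killed by a power of $\mathfrak m_x$. It contains $\Gamma(M_x\otimes B)$, with equality if $\sqrt{\mathfrak m_xB}=\mathfrak m_y$. This proves (a), and by faithful flatness one inclusion of (b).

Conversely, let $y\in\operatorname{Ass}(f^*M)$. Then $\Gamma(\Gamma(M_x)\otimes B)\neq0$, and in particular $x\in\operatorname{Ass}M$. The module $\Gamma(M_x)\otimes B$ has a finite filtration with quotients $B/\mathfrak m_xB$. Hence $\Gamma(B/\mathfrak m_xB)\ne0$. As $f$ is admissible, $y$ is generic in its fibre. ∎

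For a submodule $L\subsetneq M_x$ of finite colength, let $\langle L\rangle\subset M$ be the subsheaf of sections whose germ at $x$ lies in $L$. There is no condition on opens not containing $x$. On an affine neighbourhood of $x$ this is the usual contraction of $L$. So $\langle L\rangle$ is the unique $x$-primary subsheaf with stalk $L$ at $x$. The next lemma is standard; compare [HM, §3].

**Lemma 2.3.** *A family of $x$-primary subsheaves $Q[x]$, indexed by $x\in\operatorname{Ass}M$, has intersection $0$ if and only if $Q[x]_x\cap\Gamma(M_x)=0$ for all $x$. Consequently*
$$e_x(M)=\min\{m:\ \mathfrak m_x^mM_x\cap\Gamma(M_x)=0\}.$$

*Proof.* For $x'\ne x$ we have $\Gamma((M/Q[x'])_x)=0$, so $\Gamma(M_x)\subset Q[x']_x$. The intersection $K$ of the family therefore satisfies $\Gamma(K_x)=Q[x]_x\cap\Gamma(M_x)$ for $x\in\operatorname{Ass}M$. Also $\operatorname{Ass}K\subset\operatorname{Ass}M$, and $K=0$ exactly when $\operatorname{Ass}K=\emptyset$. The minimum exists by the Artin–Rees lemma. ∎

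## 3. Proof of Theorem A

### The local construction

Under a flat local map, the maximal ideal need not generate the maximal ideal. We replace it by an ideal built from the module.

Let $F$ be a module over a local ring, with $T=\Gamma(F)\neq0$. Put $J_0=\operatorname{Ann}T$, and recursively
$$n_i=\min\{n\geq1:\ J_i^nF\cap T=0\},\qquad T_i=J_i^{\,n_i-1}F\cap T,\qquad J_{i+1}=\operatorname{Ann}T_i .$$
If all the $n_i$ exist and the sequence $(J_i)$ is eventually constant, define
$$L(F)=J_i^{\,n_i}F\qquad(i\gg0).$$
This submodule depends only on the ring and the module, and it meets $T$ trivially.

**Proposition 3.1.** *Let $(A,\mathfrak m)$ be noetherian local, and let $F$ be finitely generated with $T=\Gamma(F)\ne0$. Let $e$ be least with $\mathfrak m^eF\cap T=0$.*

*(a) $L(F)$ is defined, and it contains $\mathfrak m^{\lfloor (e+1)^2/4\rfloor}F$.*

*(b) Let $A\to(B,\mathfrak n)$ be flat and local with $\sqrt{\mathfrak mB}=\mathfrak n$, where $B$ need not be noetherian. Then $L(F\otimes B)$ is defined and equals $L(F)\otimes B$.*

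*Proof.* (a) We have $\mathfrak m^e\subset J_0\subset\mathfrak m$. Suppose $J_i\subset\mathfrak m$. Then $n_i$ exists, and $T_i\neq0$ by its minimality, so $J_{i+1}\subset\mathfrak m$. Also $J_iT_i\subset J_i^{n_i}F\cap T=0$, so $J_i\subset J_{i+1}$. The ascending chain $(J_i)$ therefore stabilizes.

Fix a large $i$, and write $J=J_i=\operatorname{Ann}T_i$ and $n=n_i$. Let $b\geq 1$ be least with $\mathfrak m^b\subset J$. Then
$$0\ne\mathfrak m^{b-1}T_i\subset\mathfrak m^{b+n-2}F\cap T .$$
Hence $b+n\le e+1$, and so $bn\le\lfloor(e+1)^2/4\rfloor$. Finally, $\mathfrak m^{bn}F\subset J^nF=L(F)$.

(b) By Lemma 2.2(a), $\Gamma(F\otimes B)=T\otimes B$. Faithfully flat base change commutes with products of ideals and submodules, with finite intersections, and with annihilators of finitely generated modules. It also detects vanishing. By induction on $i$, the recursion for $F\otimes B$ produces the ideals $J_iB$, the same integers $n_i$, and the modules $T_i\otimes B$. ∎

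### The global decomposition

For $x\in\operatorname{Ass}M$ define
$$Q_M[x]=\langle L(M_x)\rangle .$$
By Lemma 2.3 and Proposition 3.1(a), this is a primary decomposition satisfying Theorem A(2). For any subset $C\subset\operatorname{Ass}M$, put $Q_M[C]=\bigcap_{x\in C}Q_M[x]$.

**Proposition 3.2.** *Let $f:Y\to X$ be admissible, with $Y$ arbitrary, and put $F=f^*M$. Then $f^*Q_M[C]$ consists of the local sections of $F$ whose germs lie in $L(F_y)$ at all points $y\in\operatorname{Ass}F\cap f^{-1}(C)$ of their domain.*

*Proof.* Flat pullback commutes with locally finite intersections, so we may assume $C=\{x\}$. Apply Lemma 2.2(b) to $M/Q_M[x]$ and to $M$. It shows that $\operatorname{Ass}(F/f^*Q_M[x])$ and $\operatorname{Ass}F\cap f^{-1}(x)$ both equal the set of generic points of $f^{-1}(x)$. At such a point $y$, Proposition 3.1(b) gives
$$(f^*Q_M[x])_y=L(M_x)\otimes\mathcal O_{Y,y}=L(F_y).$$
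Now apply (2.1). ∎

When $Y$ is locally noetherian and $C=\{x\}$, this is Theorem A(1).

### Optimality

Let $k$ be infinite, $R=k[u,v]$ and $\mathfrak m=(u,v)$. Fix $n\ge1$. For $b\geq1$ put
$$I_b=(u^n,\ u^{n-1}v^b),\qquad M_b=R/I_b .$$
The $\mathfrak m$-torsion of the graded module $M_b$ is $(u^{n-1})/I_b$. It has basis $u^{n-1}v^j$ for $0\le j<b$, so its top degree is $n+b-2$. By Lemma 2.3,
$$e_0(M_b)=n+b-1.$$

Take any rule satisfying (1) for finite flat self-maps of $\mathbb A^2_k$. Let $\mathfrak q_b/I_b$ be the component at the origin that it assigns to $M_b$. By Lemma 2.3, $u^{n-1}\notin\mathfrak q_1$.

We claim that $v^{n-1}\notin\mathfrak q_1$. The automorphisms $u\mapsto u$, $v\mapsto v+\lambda u$ preserve $I_1$ and the origin, so they preserve $\mathfrak q_1$. If $v^{n-1}\in\mathfrak q_1$, then $(v+\lambda u)^{n-1}\in\mathfrak q_1$ for all $\lambda\in k$. Since $k$ is infinite, every coefficient of this polynomial in $\lambda$ lies in $\mathfrak q_1$. Its leading coefficient is $u^{n-1}$, a contradiction.

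Now let $\varphi:R\to R$ be the map $u\mapsto u$, $v\mapsto v^b$. It is finite and flat, the origin is the only point over the origin, and $\varphi(I_1)R=I_b$. Therefore
$$\mathfrak q_b=\varphi(\mathfrak q_1)R=\bigoplus_{0\le j<b}\varphi(\mathfrak q_1)\,v^j .$$
It follows that $v^{bn-1}=\varphi(v^{n-1})v^{b-1}\notin\mathfrak q_b$, so the exponent of this component is at least $bn$. Choose $n=\lceil(e+1)/2\rceil$ and $b=\lfloor(e+1)/2\rfloor$. Then $e_0(M_b)=e$ and $bn=\lfloor(e+1)^2/4\rfloor$. This completes the proof of Theorem A. ∎

## 4. Proof of Theorem B

We use the fact that a connected group scheme over a field is geometrically irreducible, quasi-compact and separated [St, *Groupoid Schemes*, "Properties of group schemes over a field"]. We also need the following lemma without finiteness hypotheses, so we give a proof.

**Lemma 4.1.** *A group scheme $G$ over a field $K$ has no embedded points.*

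*Proof.* First let $A$ be a zero-dimensional local $K$-algebra and $K'/K$ a field extension. We show that $\operatorname{Spec}(A\otimes_KK')$ has no embedded points.

Choose a transcendence basis $\mathbf t$ of $K'/K$. Let $\Sigma\subset A[\mathbf t]$ be the set of polynomials having a unit coefficient. It is the complement of the unique minimal prime, and by McCoy's theorem it consists of nonzerodivisors. These remain nonzerodivisors in the flat $A[\mathbf t]$-algebra $A\otimes_KK'$. The ring
$$\Sigma^{-1}(A\otimes_KK')=\Sigma^{-1}A[\mathbf t]\otimes_{K(\mathbf t)}K'$$
is integral over a zero-dimensional ring, so it is zero-dimensional. Thus every non-minimal prime of $A\otimes_KK'$ contains a nonzerodivisor, and is therefore not associated.

Now let $g\in\operatorname{Ass}\mathcal O_G$. Choose a generic point $\eta\in G$ and put $A=\mathcal O_{G,\eta}$. Choose $K'$ so that $G'=G_{K'}$ has rational points $g'$ and $\eta'$ over $g$ and $\eta$. By translation, $\mathcal O_{G',g'}\cong\mathcal O_{G',\eta'}$, which is a local ring of $A\otimes_KK'$.

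Let $h$ be a generic point of the fibre of $G'\to G$ over $g$ that specializes to $g'$. Then $\mathcal O_{G',h}$ is also a local ring of $A\otimes_KK'$. The map $\mathcal O_{G,g}\to\mathcal O_{G',h}$ is faithfully flat with zero-dimensional closed fibre, so it embeds $\Gamma(\mathcal O_{G,g})\neq 0$ in $\Gamma(\mathcal O_{G',h})$. By the first part, $\dim\mathcal O_{G',h}=0$. By faithful flatness, $\dim\mathcal O_{G,g}=0$. ∎

**Stability.** The fibres of $p$ are group schemes over fields, so $p$ is admissible. So is $a$, since it differs from $p$ by the automorphism $(g,x)\mapsto(g,gx)$. Let $\Phi:a^*M\to p^*M$ be the equivariant structure, and put
$$\Omega=\operatorname{Ass}(p^*M)=\operatorname{Ass}(a^*M).$$

By Lemma 2.2(b), each $r\in\Omega$ is generic in both of its fibres, and $p(r),a(r)\in\operatorname{Ass}M$. Conversely, if $r$ is generic in both fibres and one of $p(r),a(r)$ lies in $\operatorname{Ass}M$, then $r\in\Omega$. Hence $\operatorname{Ass}M$ is a union of classes, and each class $C$ in it satisfies
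$$\Omega\cap p^{-1}(C)=\Omega\cap a^{-1}(C).$$
For $r\in\Omega$, the module isomorphism $\Phi_r$ carries $L((a^*M)_r)$ onto $L((p^*M)_r)$. Proposition 3.2 now gives $\Phi(a^*Q_M[C])=p^*Q_M[C]$. This says that $Q_M[C]$ is $G$-stable.

**Dimension.** Let $r$ be generic in both fibres, with local ring $(B,\mathfrak n)$. Let $(A,\mathfrak m)$ be the local ring of either $p(r)$ or $a(r)$. Since $\sqrt{\mathfrak mB}=\mathfrak n$, the Čech complex on generators of $\mathfrak m$ gives
$$H^i_{\mathfrak m}(A)\otimes_AB=H^i_{\{\mathfrak n\}}(\operatorname{Spec}B,\mathcal O).$$
By faithful flatness and Grothendieck's vanishing and non-vanishing theorems, $\dim A$ is the largest $i$ for which the right side is nonzero. So it is the same for both choices of $A$.

In particular, no point of a class specializes to another. For $x\in C$, the stalk of $M/Q_M[C]$ at $x$ is therefore $M_x/L(M_x)$, which is nonzero of finite length. As $M/Q_M[C]$ embeds in $\bigoplus_{x\in C}M/Q_M[x]$, we get $\operatorname{Ass}(M/Q_M[C])=C$.

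**Connected fibres.** In this case all fibres of $p$ and $a$ are irreducible. Let $\varepsilon:X\to G\times_SX$ be the unit section. Let $r$ be generic in both fibres, and put $x=p(r)$ and $x'=a(r)$. Then $r$ specializes to both $\varepsilon(x)$ and $\varepsilon(x')$. Applying $a$ to the first specialization and $p$ to the second shows that $x$ and $x'$ specialize to each other. Hence $x=x'$.

**Algebraic groups.** Let $G$ be of finite type over an algebraically closed field $k$, and let $x\in\operatorname{Ass}M$. Let $r_0$ be the generic point of $G^0\times\operatorname{Spec}\kappa(x)$. The generic points of $p^{-1}(x)$ are the translates $gr_0$ with $g\in G(k)$, and they all lie in $\Omega$. The connected case gives $a(r_0)=x$, so $a(gr_0)=gx$. The class of $x$ is therefore $G(k)x$. This proves Theorem B. ∎

**Remark 4.2.** The stability argument uses only two admissible maps to $X$ and an isomorphism between the two pullbacks of $M$. For example, let $\delta$ be a derivation of a noetherian ring $A$. Let $\nabla$ be an additive endomorphism of a finitely generated module $M$ with $\nabla(cm)=c\nabla m+\delta(c)m$. Use the two maps $A\to A[\epsilon]/(\epsilon^2)$ given by $c\mapsto c$ and $c\mapsto c+\epsilon\delta(c)$, and the isomorphism $m\otimes1\mapsto m+\epsilon\nabla m$. We obtain $\nabla Q_M[x]\subset Q_M[x]$. Thus our components are stable under all such operators simultaneously, in every characteristic.

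## 5. Proof of Theorem C

Here $a$ and $p$ are flat, quasi-compact and separated. So $a_*p^*$ is right adjoint to the forgetful functor from equivariant quasi-coherent sheaves [St, *Groupoid Schemes*]. Hence, for coherent $N\subset M$,
$$N^*=\ker\bigl(M\to a_*a^*M\xrightarrow{\ \Phi\ }a_*p^*M\to a_*p^*(M/N)\bigr)$$
is the largest $G$-stable coherent subsheaf of $N$. Compare [HM, §4].

Fix $x\in\operatorname{Ass}M$. Write $(A,\mathfrak m)=\mathcal O_{X,x}$, $T=\Gamma(M_x)$ and $e=e_x(M)$. Let $\mathcal I$ be the reduced ideal of $\overline{\{x\}}$, and put $\mathcal P=\mathcal I^*$.

Annihilators of coherent sheaves commute with flat pullback, so the annihilator of an equivariant coherent sheaf $E'$ is $G$-stable. If $E'_x\ne0$, this annihilator lies in $\mathcal I$, and hence in $\mathcal P$.

By Theorem B, the subsheaf $E=\bigcap_{x'\ne x}Q_M[x']$ is $G$-stable. Its stalk at $x$ contains $T$ and embeds in $M_x/L(M_x)$, so $E_x=T$. Thus $\mathfrak m^e\subset\operatorname{Ann}T\subset\mathcal P_x$. Let $b$ be least with $\mathfrak m^b\subset\mathcal P_x$. Then $1\le b\le e$, and for every equivariant coherent sheaf $E'$,
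$$\mathfrak m^{b-1}E'_x=0\ \Longrightarrow\ E'_x=0.\tag{$*$}$$

Put
$$j=e-b+1,\qquad N=\langle\mathfrak m^jM_x\rangle,\qquad Q=N^*.$$
The stalk of the $G$-stable sheaf $Q\cap E$ at $x$ lies in $\mathfrak m^jM_x\cap T$, which is killed by $\mathfrak m^{b-1}$. By $(*)$, $Q_x\cap T=0$. By Lemma 2.3, it remains to show that $Q$ is $x$-primary of exponent at most $e$.

Let $r$ be the generic point of $p^{-1}(x)$, and let $B$ be its local ring. By §4, $a(r)=x$. Write $a,p:A\to B$ also for the two induced maps, and put $\bar B=B/p(\mathfrak m)^jB$. By Lemma 2.2(b), $\operatorname{Ass}p^*(M/N)=\{r\}$. So by (2.1), $Q$ consists of the sections of $M$ whose germ at $x$ lies in the kernel of the map
$$M_x\longrightarrow (p^*(M/N))_r .$$
This map is linear along $a$, and its target is a $\bar B$-module. It therefore suffices to prove that $a(\mathfrak m)^e\bar B=0$.

Since $k$ is perfect, $\kappa(x)$ is formally smooth over $k$ [Ma, Theorem 26.9]. So $A/\mathfrak m^j\to\kappa(x)$ has a $k$-algebra section. Taking the product with $G$ and passing to local rings at $r$ gives a ring section $\sigma$ of $\bar B\to B/p(\mathfrak m)B$. Consider the ring homomorphism
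$$\psi:\ A\xrightarrow{\ a\ }B\longrightarrow B/p(\mathfrak m)B\xrightarrow{\ \sigma\ }\bar B .$$
Since $\mathcal P$ is $G$-stable,
$$a(\mathfrak m^b)\subset a(\mathcal P_x)B=p(\mathcal P_x)B\subset p(\mathfrak m)B .$$
Hence $\psi(\mathfrak m)^b=0$. Also $a\equiv\psi$ modulo $p(\mathfrak m)\bar B$, so
$$a(\mathfrak m)\bar B\subset\psi(\mathfrak m)\bar B+p(\mathfrak m)\bar B .$$
The first ideal on the right has vanishing $b$-th power, and the second has vanishing $j$-th power. So the $(b+j-1)$-th power of their sum vanishes. Since $b+j-1=e$, this proves Theorem C. ∎

The construction involves no choices. So if $G$ is a disconnected group scheme of finite type over an algebraically closed field $k$, the components obtained from $G^0$ are permuted by $G(k)$.

**Example 5.1.** Theorem C does not extend to flat group schemes over a general base. Let $\operatorname{char}k=\ell\ge3$. The finite flat $k[u]$-group scheme $G=\operatorname{Spec}k[u][c]/(c^\ell-uc)\subset\mathbb G_a$ acts on $\operatorname{Spec}k[u,v]$ by $v\mapsto v+c$. The ideal $I=(u^2,uv^\ell)$ is stable, and $e_0(\mathcal O/I)=\ell+1$ by §3.

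A stable ideal containing $v^{\ell+1}$ must contain the coefficient of $c^2$ in
$$(v+c)^{\ell+1}=(v^\ell+uc)(v+c).$$
This coefficient is $u$, which is a nonzero element of $\mathcal O/I$ supported at the origin. By Lemma 2.3, no stable component at the origin has exponent $\ell+1$.

## 6. Proof of Theorem D

We use the standard properties of good quotients by linearly reductive groups [MFK, Chapter 1], [Al]. The map $\pi$ is affine, $\mathcal O_X=(\pi_*\mathcal O_W)^H$, and $X$ is a universal categorical quotient of finite type. The functor $M\mapsto M^H$ is exact and preserves coherence. The Reynolds operator $\rho:\pi_*M\to M^H$ is the unique $H$-equivariant projection, and it is $\mathcal O_X$-linear.

These constructions commute with base change to any $k$-algebra $\Lambda$. Since $G(\Lambda)$ normalizes $H_\Lambda$, it acts on $X_\Lambda$ and on $M^H_\Lambda$, compatibly with $\rho$. The subgroup $H$ acts trivially. By flat descent, $G/H$ acts on $X$ and $M^H$ is $G/H$-equivariant. By Theorem B, all classes below are finite orbits of groups of $k$-points.

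**Lemma 6.1.** *For coherent $P\subset M^H$ there is a largest $H$-stable coherent subsheaf $P^\sharp\subset M$ whose invariants lie in $P$, and $(P^\sharp)^H=P$. The operation $\sharp$ commutes with finite intersections and with localization on $X$. If $P$ is $G/H$-stable, then $P^\sharp$ is $G$-stable.*

*Proof.* Over an affine open $\operatorname{Spec}R\subset X$ with preimage $\operatorname{Spec}B$, put
$$P^\sharp=\{m\in M:\ \rho(Bm)\subset P\}.$$
This is a $B$-submodule, and its formation commutes with finite intersections. Each $\rho(Bm)\subset M^H$ is a finitely generated $R$-module. So the formula commutes with arbitrary localization of $R$, and it defines a coherent subsheaf.

If $m$ is invariant, then $\rho(Bm)=Rm$. Hence $P^\sharp\cap M^H=P$. If $N'$ is $H$-stable with $N'^H\subset P$, then $\rho(N')\subset P$, so $N'\subset P^\sharp$.

Let $\Lambda$ be a $k$-algebra. Expanding in a $k$-basis of $\Lambda$ shows that $P^\sharp\otimes\Lambda$ is the largest quasi-coherent submodule of $M_\Lambda$ whose direct image is mapped into $P_\Lambda$ by $\rho$. If $P$ is $G/H$-stable, this description is $G(\Lambda)$-invariant, so $P^\sharp$ is $G$-stable. Taking $G=H$ shows that $P^\sharp$ is always $H$-stable. ∎

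Thus $N$ is saturated exactly when $0^\sharp=0$ in $F=M/N$. Equivalently, every nonzero $H$-stable submodule of $F$ has nonzero invariants. This property survives localization on $X$.

**Lemma 6.2.** *Let $F$ be an $H$-equivariant coherent sheaf on $W$. Then $\operatorname{Ass}F^H\subset\pi(\operatorname{Ass}F)$. Suppose that $0\subset F$ is saturated. Let $w\in\operatorname{Ass}F$ and $x=\pi(w)$. Put $B=(\pi_*\mathcal O_W)_x$, and let $\mathfrak p_w\subset B$ be the prime of $w$. Then:*

*(a) $x\in\operatorname{Ass}F^H$;*

*(b) every proper $H$-stable ideal of $B$ lies in $\mathfrak p_w$;*

*(c) the points of $\operatorname{Ass}F$ over $x$ form a single $H$-class.*

*Proof.* For any $x\in X$, let $E\subset(\pi_*F)_x$ be the submodule killed by $\mathfrak m_x$. It is $H$-stable and finitely generated over $(\pi_*\mathcal O_W)_x$. Its associated primes are the points of $\operatorname{Ass}F$ over $x$. Also $E^H$ is the socle of $(F^H)_x$. The first assertion follows. So does (a), since saturation gives $E^H\neq0$ whenever $E\neq0$.

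(b) Let $\mathfrak a\subsetneq B$ be $H$-stable, and put $E_\infty=\bigcap_n\mathfrak a^nE$. This submodule and its annihilator are $H$-stable. By Krull's intersection theorem, $\operatorname{Ann}E_\infty+\mathfrak a=B$. Taking invariants gives
$$(\operatorname{Ann}E_\infty)^H+\mathfrak a^H=\mathcal O_{X,x}.$$
This ring is local and $\mathfrak a^H$ is proper, so $E_\infty=0$.

The submodules $(\mathfrak a^nE)^H$ of the finite-length module $E^H$ thus decrease and have zero intersection. So they vanish for large $n$. By saturation, $\mathfrak a^nE=0$. Since $\mathfrak p_w\in\operatorname{Ass}E$, we get $\mathfrak a\subset\mathfrak p_w$.

(c) Let $w'\in\operatorname{Ass}F$ also lie over $x$, and let $C$ and $C'$ be the $H$-classes of $w$ and $w'$. By Theorem B, $\operatorname{Ann}(F/Q_F[C])$ is an $H$-stable ideal with zero set $\overline C$. By (b) applied to $w'$, we have $w'\in\overline C$, so $\overline{C'}\subset\overline C$. By symmetry the closures are equal. A class is the set of generic points of its closure, so $C=C'$. ∎

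**Proof of (1).** Define $P[D]$ by the stated formula for every $G(k)$-orbit $D$ of the form $\pi(C)$. These subsheaves are $G/H$-stable and have intersection $N^H$. By Lemma 6.2, $\operatorname{Ass}(M^H/P[D])\subset D$. The orbits $D$ are disjoint, and $M^H/N^H$ embeds in $\bigoplus_D M^H/P[D]$. So each class $D\subset\operatorname{Ass}(M^H/N^H)$ occurs among them and satisfies $\operatorname{Ass}(M^H/P[D])=D$.

Let $K$ be the intersection of the $P[D]$ over these classes only. Then $K/N^H$ embeds both in $M^H/N^H$ and in the direct sum of the remaining $M^H/P[D]$. These two sheaves have no associated point in common. Hence $K=N^H$. ∎

**Proof of (2).** By Lemma 6.2, $\pi$ maps $\operatorname{Ass}(M/N)$ onto $\operatorname{Ass}(M^H/N^H)$, and the fibres are $H(k)$-orbits. So $\pi$ induces a bijection on $G(k)$-orbits. Term-by-term descent then follows from (1).

Conversely, let $N^H=\bigcap P[D]$ be a $G/H$-primary decomposition. By Lemma 6.1,
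$$N=(N^H)^\sharp=\bigcap P[D]^\sharp,$$
and each $P[D]^\sharp$ is $G$-stable and saturated. Apply the bijection on classes to $P[D]^\sharp$. It shows that $\operatorname{Ass}(M/P[D]^\sharp)$ is a single $G$-class over $D$. These classes together contain $\operatorname{Ass}(M/N)$, which has exactly one class over each $D$. So we have a $G$-primary decomposition of $N$.

The two constructions are inverse because $(P^\sharp)^H=P$ for all $P$, and $(Q^H)^\sharp=Q$ for saturated $Q$. ∎

For the remaining parts, let $z$ be a closed point whose orbit $O\cong H/H_z$ is closed. Equivariant coherent sheaves on $O$ correspond to finite-dimensional representations of $H_z$, and $H$-invariant sections correspond to $H_z$-invariant vectors. Applying exactness of invariants to $E\to E|_O$ gives, for every $H$-equivariant coherent sheaf $E$,
$$E(z)^{H_z}\ne0\ \Longrightarrow\ E^H\ne0.\tag{$**$}$$

**Proof of (3).** Put $F=M/N$. As $H$ is smooth, closed $H(k)$-stable subsets with their reduced structure are $H$-stable.

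Assume the condition holds, and let $0\neq E\subset F$ be $H$-stable. Choose an $H$-class $C\subset\operatorname{Ass}E$. Then $E'=E\cap F_C$ has support $Z_C$. At a general $z\in Z_C$, the quotient $F_C/E'$ is free over $\mathcal O_{Z_C,z}$, so $0\ne E'(z)\subset F_C(z)$. By $(**)$, $E'^H\ne0$, and hence $E^H\neq0$. So $N$ is saturated.

Conversely, assume $N$ is saturated. Fix $C$, and let $x$ be its image in $X$. Let $F'\subset F_C$ be the image of $\pi^*(F_C^H)$. Let $Z'\subset Z_C$ be the set of points where the orbit dimension is not maximal on $Z_C$, or where $F_C/F'$ is not locally free on $Z_C$. This set is closed, $H$-stable and disjoint from $C$. By Lemma 6.2(b), its ideal becomes the unit ideal in $(\pi_*\mathcal O_W)_x$. So $Z'$ misses $\pi^{-1}(U)$ for some affine neighbourhood $U$ of $x$.

The affine scheme $Z_C\cap\pi^{-1}(U)$ is dense in $Z_C$. Its orbits all have the same dimension, and their closures lie in fibres of $\pi$, so they are closed. On this scheme $F_C/F'$ is projective, so $F_C\to F_C/F'$ splits. Applying the Reynolds operator to a splitting gives an equivariant splitting. But $(F_C/F')^H=0$, so saturation forces $F_C=F'$ over $U$. Thus $F_C$ is generated there by invariant sections, and stabilizers act trivially on its fibres. ∎

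**Proof of the final equivalences.** If $H$ acts freely, all orbits have the same dimension and are therefore closed. By $(**)$, every nonzero equivariant coherent sheaf has nonzero invariants. This gives (i)⇒(ii). Part (2), with $G=H$, gives (ii)⇒(iii).

Suppose some closed point has a nontrivial stabilizer. A closed orbit in the closure of its orbit either equals that orbit or has smaller dimension. In both cases we obtain a closed orbit $Hz$ with $H_z\neq1$.

For a finite-dimensional representation $V$ of $H_z$, let $E_V$ be the corresponding sheaf on $Hz$, regarded as a sheaf on $W$. The functor $V\mapsto V^{H_z}=H^0(X,E_V^H)$ is exact. Choose a faithful representation $V_0$ and put $V=V_0/V_0^{H_z}$. Then $E_V\ne0$ and $E_V^H=0$. An $H$-primary decomposition of $E_V$ has at least one term, while the primary decomposition of $E_V^H$ has none. So (iii) fails. This completes the proof of Theorem D. ∎

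**Example 6.3.** Lifting can fail without saturation, even when no component disappears. Let $G=H=\mathbb G_m$ act on $k[x,y,z]$ with weights $(1,1,-1)$. The invariant ring is $k[u,v]$, where $u=xz$ and $v=yz$. The ideal $N=(xz^2)=(x)\cap(z^2)$ has a unique primary decomposition, and it descends to
$$N^H=(u^2,uv)=(u)\cap(u,v)^2.$$
The other primary decompositions of $N^H$, such as $(u)\cap(u^2,v)$, do not lift to $N$. By Theorem D(2), all of them lift to $(N^H)^\sharp$.
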